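\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\eps{\varepsilon}
\def\p{\partial}
\def\d{\mathrm{d}}
\def\ls{\lesssim}
\def\R{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\fo{\mathfrak{o}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fj{\mathfrak{j}}
\def\jk{\langle k\rangle}
\def\vt{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nW}[1]{\|#1\|_{\mathcal W}}
\newcommand{\ddt}{\tfrac{\d}{\d t}}

\begin{document}

\title[Flocks in a Navier--Stokes fluid]{Self-organized flocks in a Navier--Stokes fluid: the sharp stability threshold and the global-in-time hydrodynamic limit}
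\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the uniformly aligned state, or flock, of Vicsek-type swimmers in a viscous incompressible fluid in $\R^3$. We treat both the coupled Self-Organized Hydrodynamics and Navier--Stokes system (SOH-NS) and the kinetic-fluid model (SOK-NS) from which it is derived. In a Stokes fluid the flock is linearly unstable. We show that fluid inertia opens a window of stability, and we determine this window. There is an explicit $\sigma_c>0$, which grows linearly at large Reynolds number, such that the flock is nonlinearly asymptotically stable when the active stress $\sigma$ lies in $(-\sigma_c,0)$, and nonlinearly unstable when $\sigma\notin[-\sigma_c,0]$. This holds for every noise level and every swimmer shape, for SOH-NS and for SOK-NS with small scaling parameter $\eps$. In the stable case the estimates are uniform in $\eps$, and the hydrodynamic limit holds uniformly on $0\le t<\infty$, with a rate.
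\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
Can swimmers that align with their neighbors keep a common direction in a viscous fluid? Each swimmer exerts a force dipole on the fluid, and the resulting flow rotates the others. Simha and Ramaswamy \cite{SR} found that this feedback destabilizes ordered suspensions in the Stokes regime. Saintillan and Shelley \cite{SS} reached the same conclusion for a kinetic model.

Degond, Merino-Aceituno, Vergnet and Yu \cite{DMVY} coupled the Vicsek model \cite{Vic} to the Stokes and Navier--Stokes equations. Using the generalized collision invariants of Degond and Motsch \cite{DM}, they formally derived macroscopic equations. In the Stokes case they found unstable modes both for pushers and for pullers. Jiang, Luo and Zhang \cite{JLZ}, extending \cite{JXZ}, proved local well-posedness of the SOH-NS system and justified the hydrodynamic limit on a finite time interval. The first problem that they left open is global well-posedness near the aligned state. In view of the known instabilities they considered a positive answer unlikely.

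In the physics literature, Chatterjee et al.\ \cite{CRSPR} showed by linear analysis and simulation that inertia can restore order in a phenomenological model with frozen concentration. Jain et al.\ \cite{JRRP} then found that concentration waves give extensile swimmers a new inertial instability. Nonlinear stability theorems are available for the \emph{isotropic} state of active suspensions \cite{AO,CDG}. They are also available for flocking models \emph{without} a surrounding fluid: see \cite{CKL,ACIT} for Toner--Tu models and \cite{MSW,BF} for kinetic ones. We know of no nonlinear stability theorem for an ordered active suspension in the whole space, and of no global existence result for SOH-NS near the flock.

In this paper we decide the stability of the flock for all values of the parameters, apart from two borderline values of the active stress. We do so at both the macroscopic and the kinetic level. In the stable case we also justify the hydrodynamic limit for all time.

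\subsection{The SOH-NS model and its threshold}
The density $\rho>0$, the mean direction $\Omega\in\mathbb S^2$ and the fluid velocity $v$ solve, for $x\in\R^3$,
\begin{equation}\label{SOH}
\begin{cases}
\p_t\rho+\nabla\cdot\big(\rho(v+A\Omega)\big)=0,\\[2pt]
\rho\big(\p_t\Omega+(v+B\Omega)\cdot\nabla\Omega\big)+GP_{\Omega^\perp}\nabla\rho
=\gamma P_{\Omega^\perp}\Delta(\rho\Omega)+\rho P_{\Omega^\perp}T_{\tilde\lambda}(v)\Omega,\\[2pt]
Re\,(\p_tv+v\cdot\nabla v)+\nabla p=\Delta v-\sigma\nabla\cdot(\rho\,\Omega\otimes\Omega),\qquad\nabla\cdot v=0.
\end{cases}
\end{equation}
Here $P_{\Omega^\perp}=\mathrm I-\Omega\otimes\Omega$, and
\[
T_\lambda(v)\omega=\tfrac\lambda2(\nabla v+\nabla v^\top)\omega+\tfrac12(\nabla\times v)\times\omega
\]
is Jeffery's term. The parameters of the model are the swimming speed $a>0$, the ratio $\kappa>0$ of alignment to noise, the shape parameter $\lambda\in[-1,1]$, the dipole strength $b\in\R$, the Reynolds number $Re>0$, and a constant $k_0>0$ which measures the interaction range. The coefficients are
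\[
A=ac_1,\quad B=ac_2,\quad G=\tfrac a\kappa,\quad\gamma=k_0(2+\kappa c_2),\quad\tilde\lambda=\lambda\lambda_0,\quad\sigma=bc_4 .
\]
The numbers $c_1,c_2,c_4,\lambda_0$ depend only on $\kappa$. We recall them in Appendix \ref{app}, where we prove that
\begin{equation}\label{coef}
0<B<A,\qquad|\tilde\lambda|<1,\qquad c_4>0 .
\end{equation}
Pushers have $\sigma>0$ and pullers have $\sigma<0$. The \emph{flock} is the steady state $(\rho,\Omega,v)=(1,e,0)$ with $e=(0,0,1)$. Another constant density $\bar\rho$ amounts to replacing $b$ by $b\bar\rho$.

Put $\zeta=1+\gamma Re$ and $m_\theta=\frac12(1+\tilde\lambda\cos2\theta)>0$. For $\theta\in[0,\frac\pi2]$ let $z_1<z_2$ be the roots of
\begin{equation}\label{roots}
(z-A\cos\theta)(\zeta z-B\cos\theta)=AG\sin^2\theta .
\end{equation}
The \emph{critical activity} $\sigma_c$ is defined by
\begin{equation}\label{sigmac}
\frac{\gamma Re^2AG}{\sigma_c}=\sup_{\theta,\,j:\ z_j\ne0}\ m_\theta\Big(\zeta-\frac{B\cos\theta}{z_j}-\frac{AG\cos^2\theta}{z_j^2}\Big).
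\end{equation}
Taking $\theta=\frac\pi2$ shows that the supremum is at least $\frac12(1-\tilde\lambda)\zeta$. Maximizing the quadratic polynomial in $\cos\theta/z_j$ shows that it is at most $\frac12(1+|\tilde\lambda|)(\zeta+\frac{B^2}{4AG})$. So $\sigma_c$ is of order $Re^2$ as $Re\to0$, and of order $Re$ as $Re\to\infty$. For spherical swimmers ($\lambda=0$) the upper bound is attained, and
\[
\sigma_c=\frac{8\gamma Re^2A^2G^2}{4AG(1+\gamma Re)+B^2}.
\]

Throughout, we fix $\vt\in(0,\frac1{30}]$ and an integer $s\ge8+20/\vt$. Initial velocities are divergence free.

\begin{theorem}[Sharp threshold for SOH-NS]\label{thm1}
\
\begin{enumerate}
\item Let $-\sigma_c<\sigma<0$. There are $\delta_0,C>0$ with the following property. If $\mathcal U=(\rho-1,\Omega-e,v)$ satisfies $\|\mathcal U(0)\|_{H^s\cap L^1}\le\delta\le\delta_0$, then \eqref{SOH} has a unique global solution with $\mathcal U\in C([0,\infty);H^s)$ and $\nabla(\Omega,v)\in L^2(0,\infty;H^s)$. For all $t\ge0$,
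\begin{equation}\label{decay}
\|\mathcal U(t)\|_{H^s}+(1+t)^{\frac12-\vt}\|\mathcal U(t)\|_{H^4}+(1+t)^{\frac34-2\vt}\|\mathcal U(t)\|_{W^{4,\infty}}\le C\delta .
\end{equation}
\item Let $\sigma>0$ or $\sigma<-\sigma_c$. Then there are $\delta_1>0$ and initial data with $\|\mathcal U(0)\|_{H^s\cap L^1}$ arbitrarily small whose classical solutions reach $\|\mathcal U(t)\|_{L^2}\ge\delta_1$ in finite time.
\end{enumerate}
\end{theorem}

Thus a flock of pullers of any given strength is stable at large Reynolds number and unstable at small Reynolds number. A flock of pushers is always unstable.

\subsection{The SOK-NS model and the hydrodynamic limit}
Let $f(t,x,\omega)\ge0$ be the distribution of swimmers with direction $\omega\in\mathbb S^2$. Let $K\ge0$ be a bounded, radial, compactly supported kernel with $\int K=1$ and $\frac16\int K|x|^2=k_0$. Put $K_\eps=\eps^{-3/2}K(\cdot/\sqrt\eps)$. In the scaling of \cite{DMVY}, with the rotational diffusivity absorbed in $\eps$, the kinetic model is
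\begin{equation}\label{SOK}
\begin{cases}
\p_tf+(v+a\omega)\cdot\nabla f+\nabla_\omega\cdot\big(fP_{\omega^\perp}T_\lambda(v)\omega\big)=\frac1\eps\mathcal L_{\bar\Omega}f,\\[2pt]
Re\,(\p_tv+v\cdot\nabla v)+\nabla p=\Delta v-b\nabla\cdot\int\omega\otimes\omega\,f\,\d\omega,\qquad\nabla\cdot v=0,
\end{cases}
\end{equation}
where
\[
\mathcal L_\Omega f=\Delta_\omega f-\kappa\nabla_\omega\cdot(fP_{\omega^\perp}\Omega),\qquad
\bar\Omega=\frac{J}{|J|},\qquad J=K_\eps*j,\qquad j=\int\omega f\,\d\omega .
\]
The kernel of $\mathcal L_\Omega$ is spanned by the von Mises--Fisher probability density $M_\Omega\propto\exp(\kappa\,\omega\cdot\Omega)$. We write $M=M_e$, so that the flock is $(f,v)=(M,0)$. Norms of functions of $(x,\omega)$ are taken in $x$, with values in $L^2(\mathbb S^2)$.

\begin{theorem}[Sharp threshold for SOK-NS]\label{thm2}
Let $\sigma\notin\{-\sigma_c,0\}$. There is $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$, with $\mathcal U=(f-M,v)$.
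\begin{enumerate}
\item Let $-\sigma_c<\sigma<0$. If $\|\mathcal U(0)\|_{H^s\cap L^1}\le\delta\le\delta_0$, then \eqref{SOK} has a unique global solution with $\mathcal U\in C([0,\infty);H^s)$ and $\nabla_\omega(f-M),\nabla v\in L^2_{\rm loc}([0,\infty);H^s)$. It satisfies \eqref{decay}. The constants $\delta_0$ and $C$ do not depend on $\eps$.
\item Let $\sigma>0$ or $\sigma<-\sigma_c$. Then the conclusion of Theorem \ref{thm1}(2) holds, with $\delta_1$ possibly depending on $\eps$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Global hydrodynamic limit]\label{thm3}
Let $-\sigma_c<\sigma<0$. Let $(\rho,\Omega,v)$ and $(f^\eps,v^\eps)$ be solutions given by Theorems \ref{thm1}(1) and \ref{thm2}(1), and let $d_0=\|(f^\eps-\rho M_\Omega,v^\eps-v)(0)\|_{H^2}$. Then, for all $t\ge0$,
\[
\|(f^\eps-\rho M_\Omega,\,v^\eps-v)(t)\|_{L^2}\le Cd_0+C\delta\min\big\{\eps(1+t)^{\frac12+\vt},\ (1+t)^{-\frac12+\vt}\big\}.
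\]
In particular the error is at most $C(d_0+\eps^{\frac12-\vt})$, uniformly in time.
\end{theorem}

\begin{remark}
The kinetic system in \cite{JLZ} is obtained from \eqref{SOK} by expanding $\bar\Omega$ to first order in $\eps$. We keep the nonlocal alignment of \cite{DMVY} and make no claim about the truncated system. Both have the limit \eqref{SOH}. We have not tried to lower the Sobolev index $s$.
\end{remark}

Let us describe the proof. The threshold comes from an interlacing condition on wave speeds, in the spirit of the Hermite--Biehler theorem and of Whitham's wave hierarchies \cite{Wh}. Even below the threshold, density waves with wave vector parallel to $e$ are not damped by \eqref{SOH}. So the condition of Shizuta and Kawashima \cite{SK} fails, and the damping rate at frequency $k$ is only $|k_\perp|^2/(1+|k|^2)$. We construct a Lyapunov form that captures this rate. We then extend it to the kinetic equation, using the Hessian of the free energy of \cite{DFL} and a hypocoercive correction as in \cite{SK,DMS}.

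For the nonlinear problem we use two sets of unknowns. Below frequency $1/\eps$ we use nonlinear coordinates built from the generalized collision invariants, in which the singular collision terms are controlled by the dissipation. Above this frequency we use $f$ itself, for which no derivative is lost. The top-order estimate is coupled to a decay estimate at low order, as in the two-tier method of Guo and Tice \cite{GT}. The instability proof follows the bootstrap scheme of Guo and Strauss \cite{GS}.

The paper is organized as follows. Sections \ref{sec2} and \ref{sec3} treat the linearized macroscopic and kinetic systems. Section \ref{sec4} contains the nonlinear \emph{a priori} estimates. In Section \ref{sec5} we prove stability and the hydrodynamic limit, and in Section \ref{sec6} instability.

\medskip\noindent{\bf Notations.}
We write $X\ls Y$ if $X\le CY$, and $X\sim Y$ if $X\ls Y\ls X$. Unless stated otherwise, constants are independent of $\eps$, $t$ and the frequency $k$. We split $k=(k_\perp,k_\parallel)$ and $\omega=(\omega_\perp,\mu)$ along $e$, and put $\jk=(1+|k|^2)^{1/2}$ and $\nu=1/Re$. Real and imaginary parts are $\Re$ and $\Im$, and $\mathbb P$ is the Leray projector.

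Let $\cH=L^2(M\d\omega)$, with inner product $\ip\cdot\cdot$ (antilinear in the first argument) and norm $|\cdot|$. The corresponding Sobolev spaces on $\mathbb S^2$ are $\cH^{\pm1}$, with norms $|\cdot|_{\pm1}$. Let $L=M^{-1}\nabla_\omega\cdot(M\nabla_\omega\,\cdot)$. The \emph{generalized collision invariant} \cite{DM} is the solution $\psi_\Omega$ of
\begin{equation}\label{GCI}
\mathcal L_\Omega^*\psi_\Omega=-P_{\Omega^\perp}\omega,\qquad\int\psi_\Omega M_\Omega\,\d\omega=0 .
\end{equation}
We write $\psi=(-L)^{-1}\omega_\perp$ for the nonzero components of $\psi_e$, and $d=\ip{\psi_1}{\omega_1}>0$.

\section{Linear Estimates for the SOH-NS System}\label{sec2}

Let $r=\ln\rho$ and $\Omega=\Omega(w)=(w,\sqrt{1-|w|^2})$. The linearization of \eqref{SOH} for $U=(r,w,v)$ is
\begin{equation}\label{lin0}
\begin{cases}
\p_tr+A(\p_\parallel r+\nabla_\perp\cdot w)=0,\\
\p_tw+B\p_\parallel w+G\nabla_\perp r=\gamma\Delta w+\frac{1+\tilde\lambda}2\p_\parallel v_\perp-\frac{1-\tilde\lambda}2\nabla_\perp v_\parallel,\\
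\p_tv=\nu\Delta v-\nu\sigma\,\mathbb P\big(e\,\p_\parallel r+\p_\parallel w+e\,\nabla_\perp\cdot w\big).
\end{cases}
\end{equation}
In this section and the next we work at a fixed frequency $k$ and omit hats. Put
\[
\cD_0=|k|^2(|w|^2+|v|^2)+|k_\perp|^2\jk^{-2}|r|^2 .
\]

\begin{proposition}\label{prop2}
\
\begin{enumerate}
\item If $-\sigma_c<\sigma<0$, then for almost every $k$ there is a Hermitian form $H_0(U)\sim|U|^2$ such that $\ddt H_0\le-c\cD_0$ along \eqref{lin0}. Its $(r,r)$ entry equals $1$, and its $(r,w)$ and $(r,v)$ entries are $O(|k_\perp||k|^{-1}\jk^{-1})$.
\item For every $\sigma\in\R$ there is $K_0$ such that a form with these properties exists for all $|k|\ge K_0$.
\item If $\sigma>0$ or $\sigma<-\sigma_c$, then for some $k$ the system \eqref{lin0} has an eigenvalue with positive real part.
\end{enumerate}
\end{proposition}

\begin{proof}
By complex conjugation we may assume $k_\parallel\ge0$. In this proof only, write $k=|k|(yn+xe)$, where $n\perp e$ is a unit vector, $x=\cos\theta$ and $y=\sin\theta$.

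\smallskip\noindent\emph{Step 1. Twist and splay.}
The components $w',v'$ of $w,v$ along $e\times n$ solve the twist system
\[
\p_tw'=-i|k|x(Bw'-m_0v')-\gamma|k|^2w',\qquad\p_tv'=-i|k|x\nu\sigma w'-\nu|k|^2v' .
\]
If $\sigma<0$, the coupling cancels in $\nu|\sigma||w'|^2+m_0|v'|^2$, so this form decays at a rate $\sim|k|^2$. For any $\sigma$ and large $|k|$, the same is true of $|w'|^2+|v'|^2$.

It remains to treat the splay system, for which we now write $w$ for $w\cdot n$ and put $u=v\cdot(xn-ye)$. It reads $\p_t(r,w,u)^\top=-i|k|\mathcal A\,(r,w,u)^\top$, where
\[
\mathcal A=\begin{pmatrix}Ax&Ay&0\\Gy&Bx-i\gamma|k|&-m_\theta\\-\nu\sigma xy&\nu\sigma\cos2\theta&-i\nu|k|\end{pmatrix}.
\]
An eigenvalue $z$ of $\mathcal A$ has growth rate $|k|\Im z$.

\smallskip\noindent\emph{Step 2. High frequencies.}
For $|k|\ge1$ and small $\eta>0$ consider
\[
|r|^2+\tfrac AG|w|^2+\eta^2|u|^2+\eta\tfrac y{|k|}\Im(w\bar r).
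\]
Its derivative is at most
\[
-c\big(|k|^2|w|^2+\eta^2|k|^2|u|^2+\eta y^2|r|^2\big)
+C\big(|k||w||u|+\eta^2|k|y|r||u|+\eta y|r|(|k||w|+|u|)+\eta|w|^2\big).
\]
The second bracket is at most $C(\eta^{1/2}+(\eta|k|)^{-1})$ times the first. Choosing $\eta$ small and then $K_0$ large proves (2).

\smallskip\noindent\emph{Step 3. The characteristic polynomial.}
Expanding the determinant gives $\chi(z):=\det(z-\mathcal A)=P(z)+i|k|P_1(z)$, with the real polynomials
\begin{align*}
P&=z\big[(z-Ax)(z-Bx)-AGy^2\big]-\nu\gamma|k|^2(z-Ax)+\nu\sigma m_\theta(z\cos2\theta-Ax^3),\\
P_1&=\nu\big[(z-Ax)(\zeta z-Bx)-AGy^2\big]=(\nu+\gamma)(z-z_1)(z-z_2).
\end{align*}
Let $y>0$, so that $z_1<Ax<z_2$. At $z=z_j$, equation \eqref{roots} gives
\begin{align*}
(z-Ax)(z-Bx)-AGy^2&=-\gamma Re\,z(z-Ax),\\
AG(z\cos2\theta-Ax^3)&=-(z-Ax)(\zeta z^2-Bxz-AGx^2).
\end{align*}
Hence $P(z_j)=-(z_j-Ax)(\Delta_j+\nu\gamma|k|^2)$, where
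\[
\Delta_j(\theta)=\gamma Re\,z_j^2+\frac{\nu\sigma m_\theta}{AG}\big(\zeta z_j^2-Bxz_j-AGx^2\big).
\]
With $a_0=(A+B)x-z_1-z_2$, we obtain the partial fraction expansion
\begin{equation}\label{pf}
\frac{(\nu+\gamma)\chi(z)}{P_1(z)}=z-a_0+i(\nu+\gamma)|k|-\sum_{j=1}^2\frac{b_j}{z-z_j},\qquad
b_j=\frac{|z_j-Ax|}{z_2-z_1}\big(\Delta_j+\nu\gamma|k|^2\big).
\end{equation}

\smallskip\noindent\emph{Step 4. The unstable case.}
If $\sigma>0$, take $\tan^2\theta=B/G$. Then $z_1=0$ and $\Delta_1=-\nu\sigma m_\theta x^2<0$. If $\sigma<-\sigma_c$, then \eqref{sigmac} and continuity give $\theta>0$ and $j$ with $\Delta_j<0$. In both cases some $b_j$ is negative for small $|k|>0$.

Suppose that all roots of $\chi$ lie in $\Im z\le0$. Then $|\chi(z)|\ge|\chi(\bar z)|$ for $\Im z>0$, which means that $\Im(P/P_1)\ge0$ there. Letting $z\to z_j$ vertically gives $b_j\ge0$, a contradiction. This proves (3).

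\smallskip\noindent\emph{Step 5. The stable case near the axis.}
Let $-\sigma_c<\sigma<0$ and $|k|\le K_0$. If $z_j\neq0$, then $\Delta_j>0$ by \eqref{sigmac}. If $z_j=0$, then $x\ne0$ and $\Delta_j=-\nu\sigma m_\theta x^2>0$. By continuity $\Delta_j\ge c>0$ on $[0,\frac\pi2]$, so $b_j>0$ for $y>0$. Put $\mathsf f_0=(0,1,0)^\top$ and
\[
\mathsf e(z)=\big(Ay(z+i\nu|k|),\ (z-Ax)(z+i\nu|k|),\ \nu\sigma(z\cos2\theta-Ax^3)\big)^\top,\qquad
\mathsf f_j=\frac{(-1)^j\mathsf e(z_j)}{(z_2-z_1)\sqrt{b_j}} .
\]
One has $(z-\mathcal A)\mathsf e(z)=\chi(z)\mathsf f_0$. Using this and computing $\mathsf e(z_2)-\mathsf e(z_1)$, we find
\begin{equation}\label{arrow}
\mathcal A\mathsf f_j=z_j\mathsf f_j+\sqrt{b_j}\,\mathsf f_0\quad(j=1,2),\qquad
\mathcal A\mathsf f_0=\big(a_0-i(\nu+\gamma)|k|\big)\mathsf f_0+\sqrt{b_1}\,\mathsf f_1+\sqrt{b_2}\,\mathsf f_2 .
\end{equation}

Let $0<y\le y_0$ with $y_0$ small. Since $B/\zeta<A$, we have $Ax-z_1\sim1$ and $z_2-Ax\sim y^2$. Thus $b_1\sim1$ and $b_2\sim y^2$. The first entry of $\mathsf f_2$ has modulus $\sim1$, and its other entries are $O(y)$. The vector $\mathsf f_1$ is bounded, its first entry is $O(y)$, and its third entry has modulus $\sim1$. So the matrix $(\mathsf f_2,\mathsf f_0,\mathsf f_1)$ and its inverse are bounded. Both are block diagonal up to $O(y)$, for the splitting into $r$ and $(w,u)$.

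Write $(r,w,u)^\top=\sum_{j=0}^2\xi_j\mathsf f_j$, and let
\[
I=\Im\Big(\sqrt{b_1}\,\xi_0\bar\xi_1+\sqrt{b_2}\,\xi_0\bar\xi_2+\frac{2\sqrt{b_1b_2}}{z_2-z_1}\,\xi_1\bar\xi_2\Big).
\]
By \eqref{arrow}, $\ddt|\xi|^2=-2(\nu+\gamma)|k|^2|\xi_0|^2$. In $\ddt I$ the terms containing $\Re(\xi_1\bar\xi_2)$ cancel, and
\[
\ddt I=-|k|\big(b_1|\xi_1|^2+b_2|\xi_2|^2\big)+O\big(|k||\xi_0|(|\xi_0|+|\xi_1|+y|\xi_2|)\big).
\]
For small $\eta$, the form $|\xi|^2+\eta|k|I$ therefore dissipates
\[
|k|^2(|\xi_0|^2+|\xi_1|^2+y^2|\xi_2|^2)\sim|k|^2(|w|^2+|u|^2+y^2|r|^2).
\]
This form is block diagonal up to $O(y)$. We divide it by its $(r,r)$ entry.

\smallskip\noindent\emph{Step 6. The stable case away from the axis.}
Let $y\ge y_0$ and $|k|\le K_0$. For $|k|>0$, the right-hand side of \eqref{pf} has positive imaginary part on $\{\Im z\ge0\}\setminus\{z_1,z_2\}$, and $\chi(z_j)\ne0$. Hence all eigenvalues of $\mathcal A$ satisfy $\Im z<0$.

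At $|k|=0$ that right-hand side is a real function $\phi(z)$ with $\phi'>0$, and it has three simple real zeros. They move with velocity $\p z/\p|k|=-i(\nu+\gamma)/\phi'(z)$. So for small $|k|$ the matrix $\mathcal A$ is uniformly diagonalizable and $\Im z\le-c|k|$. There we take the sum of the squared moduli of the coordinates in an eigenbasis. On the remaining compact set of frequencies the system is exponentially stable, and we take $\int_0^\infty|e^{-it|k|\mathcal A}\,\cdot\,|^2\d t$. After normalizing the $(r,r)$ entry, (1) follows.
\end{proof}

\section{Linear Estimates for the SOK-NS System}\label{sec3}

Write $f=M(1+F)$. Every $F\in\cH$ splits uniquely as
\begin{equation}\label{split}
F=r+\kappa\,\omega_\perp\cdot w+g,\qquad r=\ip1F,\quad w=\frac{\ip\psi F}{\kappa d},\quad\ip1g=0,\quad\ip\psi g=0 .
\end{equation}
We put $\Pi F=g$, and we identify $(F,v)$ with $Z=(r,w,g,v)$. Let $\Pi_1F=\frac\kappa{c_1}\omega_\perp\cdot\ip{\omega_\perp}F$, which by \eqref{mom} is the orthogonal projection on the span of $\omega_1,\omega_2$.

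The map $1-\Pi_1$ sends the range of $\Pi$ isomorphically onto $\{1,\omega_1,\omega_2\}^\perp$, with inverse $\Pi$. By the Poincar\'e inequality,
\begin{equation}\label{gap}
|(1-\Pi_1)g|\sim|g|,\qquad-\ip{(1-\Pi_1)g}{L(1-\Pi_1)g}\sim|g|_1^2 .
\end{equation}
Since $L\psi=-\omega_\perp$, the function $L(1-\Pi_1)g$ has no $r$ or $w$ component.

Let $\hat K$ stand for $\hat K(\sqrt\eps k)$, and define
\[
\ell=\frac{1-\hat K}\eps,\qquad R=\frac{\sqrt\eps|k|}{\langle\eps k\rangle},\qquad\tau=1+R .
\]
Our assumptions on $K$ give
\begin{equation}\label{symb}
\ell\sim\frac{|k|^2}{1+\eps|k|^2},\qquad\ell=k_0|k|^2+O(\eps|k|^4),\qquad|\hat K|\ls\frac1{\sqrt\eps|k|},\qquad R^2\ls\ell\ls\frac1\eps .
\end{equation}
The third bound follows from the formula for the Fourier transform of a radial function in $\R^3$.

The linearization of \eqref{SOK} is
\begin{equation}\label{lin}
\begin{cases}
\p_tF+ia(\omega\cdot k)F+\mathcal Jv=\frac1\eps L(1-\hat K\Pi_1)F=\frac1\eps L(1-\Pi_1)g+\ell L\Pi_1F,\\
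\p_tv+\nu|k|^2v=-i\nu b\,\mathbb P\ip{(\omega\cdot k)\omega}F .
\end{cases}
\end{equation}
Here $\mathcal Jv=M^{-1}\nabla_\omega\cdot(MP_{\omega^\perp}T_\lambda(v)\omega)$ has mean zero, and $|\mathcal Jv|\ls|k||v|$. The dissipation, and the dual norm of a source $N=(N_r,N_w,N_g,N_v)$, are
\begin{align*}
\cD&=\Big(\frac{|k_\perp|^2}{\jk^2}+R^2\Big)|r|^2+\ell|w|^2+\frac1\eps|g|_1^2+|k|^2|v|^2,\\
|N|_*&=\frac{|N_r|}\tau+\frac{|N_w|}{1+\ell^{1/2}}+\sqrt\eps\,|N_g|_{-1}+\frac{|N_v|}\jk .
\end{align*}
From now on, \emph{$\eps=0$ refers to the SOH-NS system}. In that case $g$ is absent, $\ell=k_0|k|^2$ and $R=0$.

\begin{proposition}\label{prop3}
Let $-\sigma_c<\sigma<0$, and let $0\le\eps\le\eps_0$ with $\eps_0$ small. For almost every $k$ there is a Hermitian form $H(Z)=H(Z,Z)$ with the following properties.
\begin{enumerate}
\item $H(Z)\sim|Z|^2$, and $\ddt H\le-c\cD$ along the linearized system.
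\item $|H(Z,N)|\ls(|Z|+\cD^{1/2})|N|_*$.
\item If $\eps|k|\le1$ and $N=(N_r,0,0,0)$, then $|H(Z,N)-\bar rN_r|\ls(|Z|+\cD^{1/2})\,\tau\jk^{-1}|N_r|$.
\item If $\eps|k|>1$ and $N$ corresponds to a pair $(N_F,0)$, then $|H(Z,N)-\ip F{N_F}|\ls(\eps|k|)^{-1}|F||N_F|$.
\end{enumerate}
For arbitrary $\sigma$ the same holds for all $|k|\ge K_0$.
\end{proposition}

\begin{proof}
For $\eps=0$ take $H=H_0$. Let $\eps>0$ and put $F'=F-r$.

\smallskip\noindent\emph{Step 1. Kinetic diffusion of the density.}
Let $X=\eps\langle\eps k\rangle^{-2}\Im\big(\bar r\ip{\omega\cdot k}{F'}\big)$. By \eqref{lin}, $|\p_tr|\ls|k||F|$ and
\[
\p_t\ip{\omega\cdot k}{F'}=-ia\,|(\omega-c_1e)\cdot k|^2\,r+O\big(|k|(\eps^{-1}|g|+\ell|w|)+|k|^2(|F'|+|v|)\big).
\]
Here $|(\omega-c_1e)\cdot k|\sim|k|$ is the norm in $\cH$. Since $\eps|k|\langle\eps k\rangle^{-2}\le\sqrt\eps R$, Young's inequality and \eqref{symb} give
\begin{equation}\label{X}
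\ddt X\le-cR^2|r|^2+C\big(\ell|w|^2+\eps^{-1}|g|^2+\eps|k|^2|v|^2\big).
\end{equation}

\smallskip\noindent\emph{Step 2. The range $\eps\jk^2\le\delta_*$.}
Project \eqref{lin} according to \eqref{split}. By Lemma \ref{lemA2} and \eqref{symb}, $U=(r,w,v)$ solves \eqref{lin0} with the respective sources
\[
-ia\,k\cdot\ip\omega g,\qquad O\big(|k|\jk|g|+\eps|k|^4|w|\big),\qquad O(|k||g|).
\]
By Proposition \ref{prop2}, the $w$ and $v$ components of $H_0U$ are $O(\cD_0^{1/2}/|k|)$, and so is $(H_0U)_r-r$. Moreover $|k_\perp||r|\le\jk\cD_0^{1/2}$. Hence
\[
\ddt H_0\le-c\cD_0+2\Re\big(-iak_\parallel\,\bar r\ip\mu g\big)+C\big(\jk\cD_0^{1/2}|g|+\eps|k|^2\cD_0\big).
\]
We have $\Pi(\omega\cdot k)=k_\parallel(\mu-c_1)$. So the equation for $g$ and \eqref{gap} give
\[
\ddt|(1-\Pi_1)g|^2\le-\tfrac c\eps|g|_1^2+2\Re\big(-iak_\parallel\,r\,\overline{\ip\mu g}\big)+C\big(\jk\cD_0^{1/2}|g|+\jk^2|g|^2\big).
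\]
The two terms containing $k_\parallel$ cancel. The other errors are at most $C\delta_*^{1/2}(\cD_0+\eps^{-1}|g|^2)$. We fix $\delta_*$ small. By \eqref{X}, property (1) then holds for
\[
H=H_0(U)+|(1-\Pi_1)g|^2+\eta X
\]
with $\eta$ small. In this range $\tau\sim1$ and $1+\ell^{1/2}\sim\jk$, and the entries of $X$ are $O(\eps|k|)$, where $\eps|k|\ls\min(\sqrt\eps,\jk^{-1})$. With the bounds on the entries of $H_0$, this gives (2) and (3).

\smallskip\noindent\emph{Step 3. The range $\eps\jk^2>\delta_*$.}
For $\eps\le\delta_*/2$ we have $1-\hat K\sim1$ and $R\gtrsim1$, so
\[
\cD\sim R^2|r|^2+\eps^{-1}|F'|_1^2+|k|^2|v|^2 .
\]
Let $\mathsf P$ be the orthogonal projection on the functions with azimuthal wave number $\pm1$ about $e$. It commutes with $L$, and its range contains that of $\Pi_1$. Put
\[
\mathsf S=1+\frac{\hat K}{1-\hat K}(\mathsf P-\Pi_1).
\]
This operator equals $(1-\hat K)^{-1}(1-\hat K\Pi_1)$ on the range of $\mathsf P$, and the identity on its kernel. Thus $\ip{\mathsf SF}F\sim|F|^2$, and
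\[
\ip{\mathsf SF}{L(1-\hat K\Pi_1)F}=-|\nabla_\omega(1-\mathsf P)F|^2-\frac{|\nabla_\omega(1-\hat K\Pi_1)\mathsf PF|^2}{1-\hat K}\le-c|F'|_1^2 .
\]
The self-adjoint operator $\mathsf S-1$ annihilates both $1$ and $\omega\cdot k$. Therefore, by \eqref{symb},
\[
|\Re\ip{\mathsf SF}{i(\omega\cdot k)F}|=|\Re\ip{(\mathsf S-1)F'}{i(\omega\cdot k)F'}|\ls|k||\hat K||F'|^2\ls\eps^{-1/2}|F'|^2 .
\]
Also $|\ip{\mathsf SF}{\mathcal Jv}|\ls|k||v||F'|$, and $\ddt|v|^2\le-\nu|k|^2|v|^2+C|F|^2$. We take
\[
H=\ip{\mathsf SF}F+\eta X+\eta'|v|^2,
\]
and choose $\eta$, then $\eta'$, then $\eps_0$ small. This gives (1).

The operator $\mathsf S$ is bounded on $\cH^1$ and does not couple $r$ with $F'$. The entries of $X$ couple only $r$ with $F'$, and they are of size $\eps|k|\langle\eps k\rangle^{-2}\le\min\{\sqrt\eps R,\,1,\,(\eps|k|)^{-1}\}$. Since $\tau\ls\eps^{-1/2}\sim1+\ell^{1/2}$, we get (2). For $\eps|k|\le1$ we have $\tau/\jk\sim\sqrt\eps$, which gives (3). Finally $|\hat K|\ls(\eps|k|)^{-1}$ gives (4).
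\end{proof}

\section{A Priori Estimates Uniformly in $\eps$}\label{sec4}

\subsection{Nonlinear coordinates}
Write $f=e^rh$ with $\int h\,\d\omega=1$, and put $\fj=\int\omega h\,\d\omega$ and $\Omega_h=\fj/|\fj|$. The first equation of \eqref{SOK} becomes
\begin{align}
&\p_tr+(v+a\fj)\cdot\nabla r+a\nabla\cdot\fj=0,\label{req}\\
&\p_th+(v+a\omega)\cdot\nabla h+ah\big((\omega-\fj)\cdot\nabla r-\nabla\cdot\fj\big)+\nabla_\omega\cdot\big(hP_{\omega^\perp}T_\lambda(v)\omega\big)=\tfrac1\eps\mathcal L_{\bar\Omega}h .\label{heq}
\end{align}
For $h/M$ close to $1$ in $\cH$, define $q=(w,g)$ by
\begin{equation}\label{coord}
\int h\,(\psi_{\Omega(w)})_\perp\,\d\omega=0,\qquad g=\Pi\Big(\frac{h-M_{\Omega(w)}}M\Big).
\end{equation}
The solution $\psi_\Omega$ of the elliptic problem \eqref{GCI} is analytic in $\Omega$, with values in every Sobolev space on $\mathbb S^2$. The $w$-derivative of the first equation at $(h,w)=(M,0)$ is $-\kappa d\,\mathrm I$. By the analytic implicit function theorem, $h\mapsto q$ is an analytic local diffeomorphism whose differential at $M$ is the splitting \eqref{split}.

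Three properties follow from \eqref{coord}. First, $g=0$ if and only if $h=M_{\Omega(w)}$. Second, $h/M-g$ is an analytic function of $q$ with values in smooth functions of $\omega$. Third, the differential of $h\mapsto w$ is a $2\times2$ matrix, analytic in $q$, times integration against $(\psi_{\Omega(w)})_\perp$. In particular the differential of $h\mapsto q$ acts on $\cH^{-1}$.

From now on $Z=(r,w,g,v)$ denotes these nonlinear coordinates, and $Z^\flat$ denotes the linear splitting \eqref{split} of $(F,v)$.

A \emph{coefficient} is a function obtained from $Z$ by finitely many convolutions with $K_\eps$ and compositions with fixed analytic maps. Its values may be vectors or bounded multilinear operators. We write $\cO$ for any coefficient, $\fo$ for one that vanishes at $Z=0$, and $\fo_2$ for one that vanishes to second order. Arguments are displayed when a coefficient depends only on some components of $Z$. For example, $Z^\flat-Z=\fo_2$. We also define
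\[
\Lambda u=\frac{u-K_\eps*u}\eps,\qquad
\Gamma(u,u')(x)=\frac1\eps\int K_\eps(y)\big(u(x-y)-u(x)\big)\big(u'(x-y)-u'(x)\big)\d y .
\]
For $\eps=0$ these are $-k_0\Delta u$ and $2k_0\nabla u\cdot\nabla u'$. The symbol of $\Lambda$ is $\ell$. The symbol of $\Gamma$ is $\ell(k)+\ell(k')-\ell(k+k')$, and by the Cauchy--Schwarz inequality its modulus is at most $2\ell(k)^{1/2}\ell(k')^{1/2}$.

\begin{lemma}\label{lemstruct}
For $\eps\ge0$, the function $Z$ solves the linearized system with a source of the form
\[
N_r=-V\cdot\nabla r+\fo\nabla q,\qquad(N_w,N_g)=N'+\tfrac1\eps\big(\cO(q)[g,g],\ \fo(q)g\big),
\]
where $V=\fo(q,v)$ is a real vector field and $N_g$ takes values in $\cH^{-1}$. The term $N'$ is a sum of products $\cO\mathcal X$, with $\mathcal X$ among
\begin{equation}\label{list}
\fo\nabla(q,v),\qquad\fo(q,v)\nabla r,\qquad\fo\,\Lambda\fo(q),\qquad\Lambda\fo_2(q),\qquad\Gamma(\fo,\fo(q)).
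\end{equation}
The source $N_v$ is a sum of bounded Fourier multipliers applied to products $\cO\mathcal X$, with $\mathcal X$ of one of the first two types or $\mathcal X=\fo\nabla_\perp r$.
\end{lemma}

\begin{proof}
The form of $N_r$ follows from \eqref{req}, with $V=v+a(\fj-c_1e)$.

The stress is $e^rQ(q)$ with $Q$ analytic, and $Q(0)$ is $c_4e\otimes e$ plus a multiple of $\mathrm I$. The nonlinear part of its divergence is $(e^r-1)Q(0)\nabla r+e^r\fo(q)\nabla r+\fo\nabla q$. The first term equals $Q(0)\nabla(e^r-1-r)$. Since $|\mathbb P(k)Q(0)k|\ls|k_\perp|$, its projection is a bounded multiplier applied to $(e^r-1)\nabla_\perp r$. This gives $N_v$.

Next apply the differential of $h\mapsto q$ to \eqref{heq}. The left-hand side produces the first two types in \eqref{list}. We write the right-hand side as
\[
\tfrac1\eps\mathcal L_{\Omega_h}h-\kappa\nabla_\omega\cdot(hP_{\omega^\perp}\Xi),\qquad\Xi=\tfrac1\eps(\bar\Omega-\Omega_h).
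\]
By \eqref{GCI}, $\int\psi_{\Omega_h}\mathcal L_{\Omega_h}h\,\d\omega=-P_{\Omega_h^\perp}\fj=0$. Therefore
\[
\int\psi_{\Omega(w)}\mathcal L_{\Omega_h}h\,\d\omega=\int\mathcal L^*_{\Omega_h}\big(\psi_{\Omega(w)}-\psi_{\Omega_h}\big)\,(h-M_{\Omega_h})\,\d\omega .
\]
Both factors vanish when $g=0$, so this integral is $\cO(q)[g,g]$. Furthermore,
\[
M^{-1}\mathcal L_{\Omega_h}h=Lg+L(h/M-g)-\kappa M^{-1}\nabla_\omega\cdot\big(hP_{\omega^\perp}(\Omega_h-e)\big).
\]
Hence $M^{-1}\mathcal L_{\Omega_h}h-L(1-\Pi_1)g$ is analytic in $q\in\R^2\times\cH$, with values in $\cH^{-1}$. It vanishes when $g=0$ and has zero differential at $q=0$. So it is of the form $\fo(q)g$. This gives the terms with $\frac1\eps$.

To treat $\Xi$, we use the slopes $\fp=j_\perp/j_\parallel=\fo(q)$ and $\bar\fp=J_\perp/J_\parallel$. Then $\Xi=\cO\,(\bar\fp-\fp)/\eps$, and
\begin{equation}\label{slope}
\frac{\bar\fp-\fp}\eps=\frac{K_\eps*(j_\parallel\fp)-\fp\,K_\eps*j_\parallel}{\eps J_\parallel}=\frac{-j_\parallel\Lambda\fp+\Gamma(j_\parallel-c_1,\fp)}{J_\parallel}.
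\end{equation}
After the linear part is removed, this gives the last three types in \eqref{list}. For $\eps=0$ the lemma follows directly from \eqref{SOH}, because $\rho^{-1}P_{\Omega^\perp}\Delta(\rho\Omega)=\Delta\Omega+|\nabla\Omega|^2\Omega+2\nabla r\cdot\nabla\Omega$.
\end{proof}

Let $\nW u=\|\hat u\|_{L^1}$ and $\|u\|_\fm=\|\fm\hat u\|_{L^2}$. A radial weight $\fm$ is \emph{admissible} if it is equivalent to a nondecreasing one and $\fm(2k)\ls\fm(k)$.

\begin{lemma}\label{lemcalc}
Let $\fm$ be admissible, and let $\nW Z$ be small. Then
\begin{equation}\label{prod}
\|uu'\|_\fm\ls\nW u\|u'\|_\fm+\nW{u'}\|u\|_\fm,\qquad\|\fo\|_\fm\ls\|Z\|_\fm,\qquad\|\fo_2\|_\fm\ls\nW Z\|Z\|_\fm .
\end{equation}
Only the components on which a coefficient depends appear on the right. The same bounds hold with any $L^p_k$ in place of $L^2_k$. If $\fm\sim1$ on $|k|\le1$, the factor $\|u\|_\fm$ in the first bound can be replaced by $\|\nabla u\|_\fm$. Finally, for real $V$ and $u$,
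\begin{equation}\label{comm}
|(V\cdot\nabla u,u)_{H^s}|\ls\big(\nW{\nabla V}\|u\|_{H^s}+\nW{\nabla u}\|\nabla V\|_{H^{s-1}}\big)\|u\|_{H^s}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\fm(k_1+\dots+k_n)\ls n^{C}\max_i\fm(k_i)$. Young's convolution inequality gives the product bound and its $n$-linear version. Summing power series and using $|\hat K|\le1$ gives the bounds for coefficients.

If $\fm\sim1$ on the unit ball, then $\fm(k+k')\ls\fm(k')+|k|\fm(k)$, as one sees by comparing $|k|$ with $\max(1,|k'|)$. For \eqref{comm}, integrate by parts in $(V\cdot\nabla\langle D\rangle^su,\langle D\rangle^su)_{L^2}$, and estimate the commutator by $|\langle k+k'\rangle^s-\langle k'\rangle^s|\ls|k|(\langle k'\rangle^{s-1}+\jk^{s-1})$.
\end{proof}

\subsection{The top-order estimate}
The quantities that decay faster than the density are collected in
\[
Y=(w,\ v,\ \eps^{-1/2}g,\ \nabla_\perp r).
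\]
Put $[u]_p=\|\jk^4\hat u\|_{L^p}$, $\alpha=[Z]_1$ and $\beta=[Y]_1$. Define
\[
E=\|Z\|_{H^s}^2,\qquad
D=\|\nabla_\perp r\|_{H^{s-1}}^2+\|r\|_{R\jk^s}^2+\|w\|^2_{\ell^{1/2}\jk^s}+\tfrac1\eps\|g\|_{H^s}^2+\|\nabla v\|_{H^s}^2 .
\]
Note that $\alpha\ls E^{1/2}$ and $\nW{(q,v)}\ls\min(\alpha,\beta)$.

\begin{proposition}\label{prop4}
Let $-\sigma_c<\sigma<0$ and $0\le\eps\le\eps_0$. As long as $E$ is small, the functional
\[
\mathcal E=\int_{\eps|k|\le1}\jk^{2s}H(\hat Z)\,\d k+\int_{\eps|k|>1}\jk^{2s}H(\hat Z^\flat)\,\d k
\]
satisfies $\mathcal E\sim E$ and
\begin{equation}\label{top}
\ddt\mathcal E+cD\ls(\alpha^2+\beta+\beta^2)\,\mathcal E .
\end{equation}
\end{proposition}

\begin{proof}
Let $u^l$ and $u^h$ be the parts of $u$ with $\eps|k|\le1$ and $\eps|k|>1$. Define $D_+$ like $\mathcal E$, with $\cD$ in place of $H$. By \eqref{symb} and \eqref{prod},
\begin{equation}\label{highquad}
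\|Z\|_{R\jk^s}+\|Z^\flat\|_{R\jk^s}\ls D^{1/2},\qquad
\eps^{-1/2}\|(\fo_2)^h\|_{H^s}\ls\|\fo_2\|_{R\jk^s}\ls\alpha D^{1/2}.
\end{equation}
Since $Z^\flat-Z=\fo_2$ has no $v$ component, it follows that $\mathcal E\sim E$ and $D\ls D_+$. The linear terms contribute at most $-cD_+$ to $\ddt\mathcal E$. Put
\[
\mathcal R=\alpha D^{1/2}+\beta E^{1/2}.
\]
We show that the nonlinear terms contribute at most
\begin{equation}\label{goal}
C\mathcal R\,(E^{1/2}+D_+^{1/2})+CE^{1/2}D .
\end{equation}
Then \eqref{top} follows from Young's inequality.

\smallskip\noindent\emph{Step 1. The weights.}
Let $\fm_1=\jk^s/(1+\sqrt\eps|k|)$ and $\fm_2=\jk^{s-1}\tau$. They are admissible, uniformly in $\eps$, and
\[
\jk^{s-1}\le\fm_2\ls\fm_1\le\jk^s,\qquad|k|\fm_1\sim\ell^{1/2}\jk^s,\qquad\ell^{1/2}\fm_2\ls\jk^s .
\]
Consequently
\begin{equation}\label{grad}
\|\nabla(q,v)\|_{\fm_1}+\|\nabla r^h\|_{\fm_1}\ls D^{1/2},\qquad\|\nabla r\|_{\fm_2}\le\|r\|_{\tau\jk^s}\ls E^{1/2}+D^{1/2}.
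\end{equation}
On $\eps|k|\le1$ we have $\sqrt\eps\jk^s\ls\fm_2$ and
\[
\jk^s|N|_*\ls\fm_1|N_r|+\fm_2|N_w|+\sqrt\eps\jk^s|N_g|_{-1}+\jk^{s-1}|N_v| .
\]
By Proposition \ref{prop3}(2), a source is acceptable for \eqref{goal} if its norm with the corresponding weight is $O(\mathcal R)$.

\smallskip\noindent\emph{Step 2. The regular terms.}
Lemma \ref{lemcalc}, \eqref{grad} and the bound on the symbol of $\Gamma$ give
\begin{align*}
\|\fo\nabla(q,v)\|_{\fm_1}&\ls\alpha\|\nabla(q,v)\|_{\fm_1}+\beta E^{1/2},\\
\|\fo(q,v)\nabla r\|_{\fm_2}&\ls\min(\alpha,\beta)\|\nabla r\|_{\fm_2}+\alpha\|\nabla(q,v)\|_{\fm_2},\\
\|\fo\,\Lambda\fo(q)\|_{\fm_2}+\|\Lambda\fo_2(q)\|_{\fm_2}&\ls\alpha\|q\|_{\ell^{1/2}\jk^s}+\beta E^{1/2},\\
\|\Gamma(\fo,\fo(q))\|_{\fm_2}&\ls\alpha\|q\|_{\ell^{1/2}\fm_2}+\beta\|Z\|_{\ell^{1/2}\fm_2},\\
\|\fo\nabla_\perp r\|_{H^{s-1}}&\ls\alpha\|\nabla_\perp r\|_{H^{s-1}}+\beta E^{1/2}.
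\end{align*}
All of these are $O(\mathcal R)$. Each of these terms $\mathcal X$ also satisfies $\nW{\mathcal X}\ls\beta$, so multiplication by $\cO$ preserves the bound. This treats $N'$, $N_v$ and the second term of $N_r$.

\smallskip\noindent\emph{Step 3. The singular terms.}
For the term in $N_g$ we have
\[
\sqrt\eps\,\|\eps^{-1}\fo(q)g\|_{H^s}\ls\eps^{-1/2}\big(\alpha\|g\|_{H^s}+\nW gE^{1/2}\big)\ls\mathcal R .
\]
For the term in $N_w$ we use only that $H$ is bounded. Its contribution is at most $CE^{1/2}\eps^{-1}\|g\|_{H^s}^2\ls E^{1/2}D$.

\smallskip\noindent\emph{Step 4. Transport of the density.}
By Step 2, $\|V\cdot\nabla r\|_{\fm_2}\ls\mathcal R$. By Proposition \ref{prop3}(3), it therefore suffices to estimate $(V\cdot\nabla r,r^l)_{H^s}$. From \eqref{comm} and \eqref{grad},
\[
|(V\cdot\nabla r^l,r^l)_{H^s}|\ls\mathcal RE^{1/2}.
\]
For the other part,
\[
|(V\cdot\nabla r^h,r^l)_{H^s}|\ls\|V\cdot\nabla r^h\|_{\fm_1}\|r\|_{\tau\jk^s}
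\ls\alpha\big(\|\nabla r^h\|_{\fm_1}+\|\nabla V\|_{\fm_1}\big)(E^{1/2}+D^{1/2}),
\]
which is acceptable by \eqref{grad}. The proof is complete if $\eps=0$.

\smallskip\noindent\emph{Step 5. The frequencies $\eps|k|>1$.}
The pair $(F,v)$ solves \eqref{lin} with the sources
\begin{equation}\label{flat}
N_F=-v\cdot\nabla F+\fo\nabla v+\tfrac1\eps\fo_2,\qquad N_v=-\mathbb P(v\cdot\nabla v).
\end{equation}
The last two terms of $N_F$ take values in $\cH^{-1}$. In this range $|N|_*\sim\sqrt\eps|N_F|_{-1}+\jk^{-1}|N_v|$. By \eqref{prod} and \eqref{highquad},
\[
\sqrt\eps\,\|\fo\nabla v\|_{H^s}+\eps^{-1/2}\|(\fo_2)^h\|_{H^s}+\|v\cdot\nabla v\|_{H^{s-1}}\ls\mathcal R .
\]
Since $v\cdot\nabla F=\nabla\cdot(vF)$, Proposition \ref{prop3}(4) bounds the contribution of the transport term by
\[
C|(v\cdot\nabla F^h,F^h)_{H^s}|+C\|F^h\|_{H^s}\big(\|v\cdot\nabla F^l\|_{H^s}+\eps^{-1}\|(vF)^h\|_{H^s}\big).
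\]
The first term is $O(\mathcal RE^{1/2})$ by \eqref{comm}. By \eqref{highquad}, $\|F^h\|_{H^s}\ls\sqrt\eps D^{1/2}$ and $\|(vF)^h\|_{H^s}\ls\sqrt\eps\,\alpha D^{1/2}$. Also
\[
\|v\cdot\nabla F^l\|_{H^s}\ls\alpha\big(\|\nabla F^l\|_{H^s}+\|\nabla v\|_{H^s}\big)\ls\eps^{-1/2}\alpha D^{1/2}.
\]
So the second term is $O(\alpha D)$, and \eqref{goal} is proved.
\end{proof}

\subsection{Decay estimates}
To use \eqref{top} we need $\alpha^2+\beta+\beta^2$ to be integrable in time. Let $\varpi=|k_\perp|^2/\jk^2\le1$, and note that
\begin{equation}\label{Dlow}
\cD\gtrsim\varpi|\hat Z|^2,\qquad\cD\gtrsim|k|^2\jk^{-4}|\hat Y|^2 .
\end{equation}
With a small constant $c_0>0$, define
\[
\Phi_0=|k_\perp|^{-2+2\vt}|k|^{-1}\jk^{-1},\qquad\Phi=\Phi_0\,(1+c_0\varpi t)^{\frac32-\vt}.
\]
Then $\Phi_0\in L^1(\R^3)$ and $\varpi^{3/2-\vt}\Phi_0\le1$. Hence, for $0\le\eta\le\frac32-\vt$,
\begin{equation}\label{Phi}
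(1+t)^\eta|k_\perp|^{2\eta-2+2\vt}|k|^{-1}\jk^{-4}\ls\Phi\ls\Phi_0+t^{3/2}.
\end{equation}
Our bootstrap quantity is
\[
\mathcal B(T)^2=\sup_{t\le T}\Big(E+\int\Phi H(\hat Z)\,\d k\Big)+\int_0^T\Big(D+\int\Phi\,\cD(\hat Z)\,\d k\Big)\d t .
\]

\begin{lemma}\label{lemdecay}
For $t\le T$ and $\mathcal B=\mathcal B(T)$,
\begin{gather}
[Z]_2\ls\mathcal B(1+t)^{-\frac12+\vt},\qquad[Z]_{4/3}+[Z]_1\ls\mathcal B(1+t)^{-\frac34+2\vt},\label{Zdec}\\
\int_0^T\Big((1+t)^{\frac12-2\vt}[Y]_2^2+(1+t)^{\frac54-3\vt}[Y]_{4/3}^2+(1+t)^{\frac32-2\vt}[Y]_1^2\Big)\d t\ls\mathcal B^2 .\label{Ydec}
\end{gather}
\end{lemma}

\begin{proof}
Split the frequencies at $|k|=\mathsf K:=(1+t)^{\vt/20}$. On $|k|\ge\mathsf K$ use $\mathsf K^{8-s}\le(1+t)^{-1}$. This part contributes at most $C(1+t)^{-1}E^{1/2}$ to $[Z]_p$ and at most $C(1+t)^{-1}D^{1/2}$ to $[Y]_p$.

On $|k|\le\mathsf K$ use H\"older's inequality in the form
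\[
\|\jk^4\hat u\|_{L^p}^2\le\|\jk^8/\mathsf W\|_{L^{p/(2-p)}}\int\mathsf W|\hat u|^2\,\d k .
\]
By \eqref{Dlow} and \eqref{Phi}, we may take $\mathsf W=|k_\perp|^{2\eta-2+2\vt}|k|^{-1}\jk^{-4}$ for $Z$, and $\mathsf W=|k_\perp|^{2\eta-2+2\vt}|k|\jk^{-8}$ for $Y$. The last integral is then at most $C(1+t)^{-\eta}$ times $\int\Phi H$ or $\int\Phi\cD$, respectively. We choose $\eta$ as follows.
\[
\begin{array}{c|c|c|c|c}
u&p&p/(2-p)&\eta&\jk^8/\mathsf W\\\hline
Z&2&\infty&1-\vt&\jk^{12}|k|\\
Z&4/3,\ 1&2,\ 1&3/2-2\vt&\jk^{12}|k||k_\perp|^{-1+2\vt}\\
Y&2&\infty&1/2-\vt&\jk^{16}|k|^{-1}|k_\perp|\\
Y&4/3&2&5/4-2\vt&\jk^{16}|k|^{-1}|k_\perp|^{-1/2+2\vt}\\
Y&1&1&3/2-\vt&\jk^{16}|k|^{-1}|k_\perp|^{-1}
\end{array}
\]
In each line, the norm of the last entry on $|k|\le\mathsf K$ is finite and at most $C\mathsf K^{20}=C(1+t)^\vt$. This proves the lemma.
\end{proof}

\subsection{Closing the estimates}

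\begin{proposition}\label{prop5}
Let $-\sigma_c<\sigma<0$, $0\le\eps\le\eps_0$ and $\|Z(0)\|_{H^s\cap L^1}\le\delta$. If $\mathcal B(T)$ is small, then $\mathcal B(T)^2\ls\delta^2+\mathcal B(T)^3$.
\end{proposition}

\begin{proof}
Lemma \ref{lemdecay} and the Cauchy--Schwarz inequality give $\int_0^T(\alpha^2+\beta+\beta^2)\,\d t\ls\mathcal B$. So \eqref{top} yields
\[
\sup_{t\le T}E+\int_0^TD\,\d t\ls\delta^2 .
\]

Put $n_1=|\hat N_r|+|\hat N_w|+|\hat N_v|$ and $n_2=\sqrt\eps|\hat N_g|_{-1}$. Since $\p_t\Phi\le2c_0\varpi\Phi$, Proposition \ref{prop3}(1),(2) and \eqref{Dlow} give, for small $c_0$,
\begin{equation}\label{low}
\ddt\int\Phi H+c\int\Phi\cD\ls\Big(\int\Phi H\Big)^{1/2}\|\Phi^{1/2}(n_1+n_2)\|_{L^2}+\|\Phi^{1/2}n_2\|_{L^2}^2 .
\end{equation}

Consider the terms of $n_1$ and $n_2$ listed in Lemma \ref{lemstruct}. Up to a factor $\cO$, each is a product of two factors with at most two derivatives. One factor is controlled by $Z$ and the other by $Y$. The only exception is $\eps^{-1}\cO[g,g]$ in $n_1$, which has two factors $Y$. By \eqref{Phi}, $\|\Phi^{1/2}n\|_{L^2}\ls\|n\|_{L^\infty}+t^{3/4}\|n\|_{L^2}$. Using $L^2*L^2\subset L^\infty$ and $L^{4/3}*L^{4/3}\subset L^2$, we obtain
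\[
\|\Phi^{1/2}n_2\|_{L^2}\ls I_1,\qquad\|\Phi^{1/2}n_1\|_{L^2}\ls I_1+I_2,
\]
where
\[
I_1=[Z]_2[Y]_2+t^{3/4}[Z]_{4/3}[Y]_{4/3},\qquad I_2=[Y]_2^2+t^{3/4}[Y]_{4/3}^2 .
\]
By \eqref{Ydec}, $\|I_2\|_{L^1_t}\ls\mathcal B^2$. By \eqref{Zdec} and \eqref{Ydec}, $I_1$ is bounded by
\[
\mathcal B\big((1+t)^{-\frac34+2\vt}+(1+t)^{-\frac58+\frac72\vt}\big)
\]
times a function of norm $O(\mathcal B)$ in $L^2_t$. Both exponents are less than $-\frac12$, because $\vt\le\frac1{30}$. Hence $\|I_1\|_{L^1_t\cap L^2_t}\ls\mathcal B^2$. At $t=0$ we have $\int\Phi H\ls\|\hat Z(0)\|_{L^\infty}^2\ls\delta^2$. Integrating \eqref{low} finishes the proof.
\end{proof}

\section{Global Well-posedness and the Hydrodynamic Limit}\label{sec5}

\subsection{Proof of Theorems \ref{thm1}(1) and \ref{thm2}(1)}
We first recall the local theory. For \eqref{SOH}, \cite[Theorem 1.1]{JLZ} gives a unique local solution when $\ln\rho$, $v$ and the stereographic coordinates of $\Omega$ lie in $H^s$, $s\ge3$. Its lifespan is bounded below in terms of these norms. By rotation invariance we may center the stereographic chart at $e$.

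For \eqref{SOK} with fixed $\eps>0$, the direction $\bar\Omega$ is well defined as long as $\|(F,v)\|_{H^s}$ is below a fixed constant. In that case \eqref{lin}, \eqref{flat} and Lemma \ref{lemcalc} give
\[
\ddt\big(\|F\|_{H^s}^2+C_\eps\|v\|_{H^s}^2\big)+c\big(\|\nabla_\omega F\|_{H^s}^2+\|\nabla v\|_{H^s}^2\big)\le C'_\eps\|(F,v)\|_{H^s}^2 .
\]
The difference of two solutions satisfies the same inequality in $L^2$. The usual Friedrichs approximation therefore yields a unique local solution, which continues as long as its norm stays small. It is nonnegative by the maximum principle. In both cases, continuity in $H^s$ and the top-order energy identities follow from the standard mollification argument for transport terms.

The coordinates are analytic, so $Z$ and $\mathcal U$ have comparable norms in all spaces that occur in the theorems. For fixed $\eps$, the functions $n_1,n_2$ are bounded in $L^2_k\cap L^\infty_k$ on the interval of existence. So $\mathcal B(T)$ is finite and continuous, by the inequality at fixed $k$ that underlies \eqref{low}. Proposition \ref{prop5} and a continuity argument give $\mathcal B(T)\ls\delta$ for all $T$, provided $\delta_0$ is small. Thus the solution is global, and \eqref{decay} follows from \eqref{Zdec}. \qed

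\subsection{Proof of Theorem \ref{thm3}}
Let $Z^\eps$ be the coordinates of the kinetic solution, with macroscopic part $U^\eps=(r^\eps,w^\eps,v^\eps)$. Let $U$ be the coordinates of the macroscopic solution. The coordinate map is Lipschitz in $H^2$, so $\|g(0)\|_{H^2}+\|(U^\eps-U)(0)\|_{L^2}\ls d_0$.

\smallskip\noindent\emph{Step 1. The microscopic part.}
By \eqref{lin} and Lemma \ref{lemstruct},
\[
\p_tg=\eps^{-1}L(1-\Pi_1)g+\eps^{-1}\fo(q)g+S_g,\qquad\|S_g\|_{H^2(\R^3;\cH^{-1})}\ls\|Z^\eps\|_{H^4}.
\]
By \eqref{gap} and the smallness of $\|q\|_{H^2}$,
\[
\ddt\|(1-\Pi_1)g\|_{H^2}^2+\tfrac c\eps\|g\|_{H^2}^2\ls\eps\|Z^\eps\|_{H^4}^2 .
\]
With \eqref{Zdec} this gives
\begin{equation}\label{gsmall}
\|g(t)\|_{H^2}\ls d_0e^{-ct/\eps}+\eps\delta(1+t)^{-\frac12+\vt}.
\end{equation}

\smallskip\noindent\emph{Step 2. Consistency.}
In the equations for $U^\eps$, set $g=0$. This changes them by $O(\|g\|_{H^2}+\eps^{-1}\|g\|_{H^2}^2)$ in $L^2$. Next, in $\Xi$ and \eqref{slope}, replace $\Lambda$ and $\Gamma$ by their values at $\eps=0$, and $J$ by $j$. By \eqref{symb} the error is $O(\eps\|Z^\eps\|_{H^4})$ in $L^2$.

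After these replacements $\Xi$ is the differential of $j\mapsto j/|j|$ applied to $k_0\Delta j$. Since $j=c_1\rho\Omega$ when $g=0$, this is $k_0\rho^{-1}P_{\Omega^\perp}\Delta(\rho\Omega)$, evaluated at $U^\eps$. By Lemma \ref{lemA2}, $U^\eps$ therefore solves \eqref{SOH} up to a source $\mathcal S$. By \eqref{gsmall},
\begin{equation}\label{cons}
\int_0^t\|\mathcal S\|_{L^2}\,\d t'\ls d_0+\eps\delta(1+t)^{\frac12+\vt}.
\end{equation}

\smallskip\noindent\emph{Step 3. Stability.}
Let $\dot U=U^\eps-U$, and let $\dot E$ and $\dot D$ be the integrals in $k$ of $H_0$ and $\cD_0$, evaluated on its Fourier transform. Let $\alpha,\beta$ now denote the sums of these quantities for the two solutions, and put $\alpha'=\|\nabla r\|_{L^3}+\|\nabla r^\eps\|_{L^3}$.

For \eqref{SOH}, the nonlinear part of the diffusion in the $w$ equation is $\gamma(|\nabla\Omega|^2w+2\nabla r\cdot\nabla w)$. So Lemma \ref{lemstruct} shows that $N(U^\eps)-N(U)$ consists, up to bounded multipliers, of terms of three kinds:
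\begin{itemize}
\item $\mathsf b\nabla(\dot w,\dot v)$ or $\mathsf b\nabla_\perp\dot r$, where $\|\jk\hat{\mathsf b}\|_{L^1}\ls\alpha$. They are $O(\alpha\dot D^{1/2})$ in $L^2$ and $H^{-1}$, respectively.
\item $\mathsf b\dot U$ or $\mathsf b\nabla\dot r$, where $\|\jk\hat{\mathsf b}\|_{L^1}\ls\beta$. They are $O(\beta\dot E^{1/2})$ in $L^2$ and $H^{-1}$, respectively.
\item $\mathsf b\,(\dot w,\dot v)$, where $\|\mathsf b\|_{L^3}\ls\alpha'$. They are $O(\alpha'\dot D^{1/2})$ in $L^2$, by Sobolev's inequality.
\end{itemize}
By Proposition \ref{prop3}(2) with $\eps=0$, bounds in $H^{-1}$ suffice for the $w$ and $v$ equations. In the $r$ equation, the only term not estimated in $L^2$ is $V\cdot\nabla\dot r$. For it we use Proposition \ref{prop3}(3) and $|(V\cdot\nabla\dot r,\dot r)_{L^2}|\ls\beta\dot E$. After absorbing $\dot D$, we get
\[
\ddt\dot E\ls(\alpha^2+\alpha'^2+\beta+\beta^2)\dot E+\|\mathcal S\|_{L^2}\dot E^{1/2}.
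\]
Interpolating between $p=2$ and $p=\frac43$ in \eqref{Zdec} gives $\alpha'\ls(1+t)^{-\frac23+2\vt}$. So the coefficient of $\dot E$ is integrable on $[0,\infty)$. By Gr\"onwall's inequality, $\|\dot U\|_{L^2}$ is bounded by the right-hand side of \eqref{cons}.

Together with \eqref{gsmall}, this gives the first entry of the minimum in Theorem \ref{thm3}. The second entry follows from \eqref{decay}. \qed

\section{Nonlinear Instability}\label{sec6}

We prove Theorems \ref{thm1}(2) and \ref{thm2}(2). Let $\sigma>0$ or $\sigma<-\sigma_c$. Let $\mathbf L_\eps(k)$ be the generator of the linearized system. We let it act on all $v\in\mathbb C^3$, which only adds the eigenvalue $-\nu|k|^2$.

\smallskip\noindent\emph{Step 1. Linear growth.}
Take $k$ from Proposition \ref{prop2}(3). The $g$ block of $\mathbf L_\eps(k)$ is $\eps^{-1}L(1-\Pi_1)$ plus a bounded operator. By \eqref{gap}, its resolvent is $O(\eps)$ on bounded subsets of $\mathbb C$. Eliminating $g$ reduces the eigenvalue problem to $\det(z-\mathbf L_0(k)+O(\eps))=0$, with an error analytic in $z$. By Rouch\'e's theorem, $\mathbf L_\eps(k)$ has an eigenvalue with positive real part for all small $\eps$. Fix such an $\eps\ge0$. From now on constants may depend on it.

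The operators $\mathbf L_\eps(k)$ are sectorial with compact resolvent. They differ from $\mathbf L_\eps(0)$ by bounded operators that are locally Lipschitz in $k$. So their spectral bound attains a maximum $\varsigma>0$ on $|k|\le K_0$, at a frequency $k_*$. Let $Z_*$ be a corresponding eigenvector, which is smooth in $\omega$. By \eqref{gap} and the last assertion of Proposition \ref{prop3}, $0<|k_*|<K_0$. By compactness, uniformly for $|k|\le K_0$,
\begin{equation}\label{semi}
\|e^{t\mathbf L_\eps(k)}\|\ls e^{\frac32\varsigma t},\qquad\|e^{t\mathbf L_\eps(k)}\|_{\cH^{-1}\to\cH}\ls(1+t^{-1/2})e^{\frac32\varsigma t}.
\end{equation}

\smallskip\noindent\emph{Step 2. The initial data.}
Let $\varrho=\delta^{1/2}$, and let $\chi$ be a smooth bump function. Near $k_*$ put
\[
\hat Z(0,k)=\delta\varrho^{-3/2}\chi\big((k-k_*)/\varrho\big)Z_*,
\]
with $\mathbb P(k)$ applied to the velocity. Near $-k_*$ use the complex conjugate, so that $Z(0)$ is real. Then $\|Z(0)\|_{H^s}\ls\delta$ and $\|Z(0)\|_{L^1}\ls\delta^{1/4}$. For $\eps>0$ and small $\delta$, the corresponding $f$ is positive.

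Let $\delta_2>0$ be small, and define $T$ by $\delta e^{\varsigma T}=\delta_2$. Compare $e^{t\mathbf L_\eps(k)}$ with $e^{t\mathbf L_\eps(k_*)}$ by Duhamel's formula and \eqref{semi}. For $t\le T$, the linear solution $Z^{\rm lin}$ satisfies
\[
\|Z^{\rm lin}(t)\|_{L^2}=\delta e^{\varsigma t}\big(c_*+O(\varrho e^{\varsigma t/2})\big)=\delta e^{\varsigma t}\big(c_*+O(\delta_2^{1/2})\big),\qquad c_*>0 .
\]

\smallskip\noindent\emph{Step 3. The bootstrap.}
On $|k|<K_0$ take $H=|U|^2+|(1-\Pi_1)g|^2$. This form has the properties of Proposition \ref{prop3}, except that $\ddt H\le-c\cD+C|Z|^2$. Let $Z^{\le}$ be the part of $Z$ with $|k|\le K_0$. Since now $\alpha+\beta\ls E^{1/2}$, the proof of Proposition \ref{prop4} gives
\begin{equation}\label{unst}
\ddt\mathcal E\le\varsigma\mathcal E+C\|Z^{\le}\|_{L^2}^2
\end{equation}
as long as $E$ is small.

Suppose that $E^{1/2}\le C_1\delta e^{\varsigma t}$ on an interval $[0,T']\subset[0,T]$. By Lemma \ref{lemstruct}, $\|N\|_{L^2(\R^3;\cH^{-1})}\ls E$. Duhamel's formula and \eqref{semi} give
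\[
\|Z^{\le}-Z^{\rm lin}\|_{L^2}\ls C_1^2\delta^2e^{2\varsigma t}\le C_1^2\delta_2\,\delta e^{\varsigma t}.
\]
Then \eqref{unst} gives $E^{1/2}\le C(1+C_1^2\delta_2)\delta e^{\varsigma t}$. Choose $C_1$ large and then $\delta_2$ small, both independent of $\delta$. The assumed bound improves, so the solution exists and obeys it on $[0,T]$. At time $T$ we obtain $\|Z(T)\|_{L^2}\ge\frac12c_*\delta_2$. Since $\delta$ is arbitrarily small, the proof is complete. \qed

\section{Conclusions}

The aligned state of the SOH-NS and SOK-NS systems is stable for pullers below the critical activity \eqref{sigmac}. It is unstable for stronger pullers and for all pushers. The window of stability closes as $Re\to0$, which agrees with the analysis of the Stokes model in \cite{DMVY}. Inside the window, the global existence problem raised in \cite{JLZ} has a positive answer, and the macroscopic model approximates the kinetic one for all time.

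We have not treated the borderline values $\sigma=0$ and $\sigma=-\sigma_c$. Two space dimensions, where the decay is too slow for our argument, also remain open.

\appendix
\section{The Coefficients of the SOH-NS System}\label{app}

By symmetry, $\psi$ is a smooth function of $\mu$ times $\omega_\perp$. In our notation the constants of \cite{DMVY,JLZ} are
\begin{gather*}
c_1=\ip1\mu,\qquad c_2=\frac{\ip{\psi_1}{\mu\omega_1}}d,\qquad c_3=\frac{2\ip{\psi_1}{\mu^2\omega_1}}d,\\
c_4=\tfrac12\ip1{3\mu^2-1},\qquad\lambda_0=\frac{6c_2}\kappa+c_3-1 .
\end{gather*}
Integration by parts in $\mu$ gives
\begin{equation}\label{mom}
\ip{\omega_1}{\omega_1}=\frac{c_1}\kappa,\qquad\ip{\omega_1}{\mu\omega_1}=\frac{c_4}\kappa,\qquad c_4=1-\frac{3c_1}\kappa .
\end{equation}
The next lemma proves \eqref{coef}. The bounds $0\le\lambda_0\le1$ and $c_4>0$ were observed numerically in \cite{DMVY}.

\begin{lemma}\label{lemA1}
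For every $\kappa>0$ we have $0<c_4<c_1^2$, $0<c_2<c_1$ and $0<\lambda_0<1$.
\end{lemma}

\begin{proof}
The number $c_1$ is the mean of the increasing function $\mu\tanh(\kappa\mu)$ on $(0,1)$ for the weight $\cosh(\kappa\mu)$. By \eqref{mom}, $c_4/c_1$ is its mean for the weight $(1-\mu^2)\cosh(\kappa\mu)$. The extra factor is decreasing, so $0<c_4/c_1<c_1$.

Next, $L\omega_1=-(2+\kappa\mu)\omega_1$ and $L(\mu\omega_1)=(-6\mu+\kappa-2\kappa\mu^2)\omega_1$. Pairing these with $\psi_1$ gives
\[
2+\kappa c_2=\frac{c_1}{\kappa d},\qquad\lambda_0=\frac{c_4}{\kappa^2d}.
\]
By the Cauchy--Schwarz inequality, $(c_1/\kappa)^2=\ip{\nabla_\omega\psi_1}{\nabla_\omega\omega_1}^2\le d\,(1-c_1/\kappa)$. Hence
\[
c_2\le\frac{c_4}{c_1}<c_1,\qquad0<\lambda_0\le\frac{c_4}{c_1^2}\Big(1-\frac{c_1}\kappa\Big)<1 .
\]

Finally, $u=e^{-\kappa\mu/4}\omega_1$ satisfies $-Lu=\mathsf Vu$ with $\mathsf V=2+\frac3{16}\kappa^2(1-\mu^2)$. Since $\psi_1/u$ is smooth,
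\[
d=\ip{\psi_1}{-L\psi_1}=|u\nabla_\omega(\psi_1/u)|^2+\ip{\psi_1}{\mathsf V\psi_1}>2|\psi_1|^2 .
\]
Together with $d^2\le|\psi_1|^2c_1/\kappa$, this gives $d<c_1/(2\kappa)$, that is, $c_2>0$.
\end{proof}

We also recall the closure computation of \cite{DM,DMVY}, in the form used above.

\begin{lemma}\label{lemA2}
Put $h=M_\Omega$ in \eqref{heq}, and replace the right-hand side by $-\kappa\nabla_\omega\cdot(M_\Omega P_{\omega^\perp}\Xi)$ with $\Xi\perp\Omega$. Integration against $\psi_\Omega/(\kappa d)$ gives
\[
\p_t\Omega+(v+B\Omega)\cdot\nabla\Omega+GP_{\Omega^\perp}\nabla r-P_{\Omega^\perp}T_{\tilde\lambda}(v)\Omega=(2+\kappa c_2)\,\Xi .
\]
Moreover $\fj=c_1\Omega$, and $\int\omega\otimes\omega\,M_\Omega\,\d\omega$ is $c_4\Omega\otimes\Omega$ plus a multiple of $\mathrm I$.
\end{lemma}

\begin{proof}
Write $\mu=\omega\cdot\Omega$. For $\xi\perp\Omega$, the integral of $\psi_\Omega\,\mu^n(\omega\cdot\xi)M_\Omega$ equals $d\xi$, $dc_2\xi$ or $\frac12dc_3\xi$ for $n=0,1,2$. Terms that are even in $P_{\Omega^\perp}\omega$ do not contribute. Any derivative of $M_\Omega$ in $t$ or $x$ is $\p M_\Omega=\kappa(\omega\cdot\p\Omega)M_\Omega$, which gives the first three terms. The other two follow from
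\begin{align*}
\nabla_\omega\cdot(M_\Omega P_{\omega^\perp}T\omega)&=\big(\kappa\,\Omega\cdot T\omega-(3+\kappa\mu)\,\omega\cdot T\omega\big)M_\Omega\qquad(\operatorname{tr}T=0),\\
\nabla_\omega\cdot(M_\Omega P_{\omega^\perp}\Xi)&=-(2+\kappa\mu)(\omega\cdot\Xi)M_\Omega .
\end{align*}
Indeed, the first expression contributes $-T\Omega$ for antisymmetric $T$, and $-\lambda_0P_{\Omega^\perp}T\Omega$ for symmetric $T$. The moment formulas follow from the definitions of $c_1$ and $c_4$.
\end{proof}

\end{document}
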